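# Optimal single-error codes for the duplication–substitution channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A q-ary word of length n suffers any number of tandem duplications of length k and at most one substitution. Tang, Yehezkeally, Schwartz and Farnoud corrected the substitution at an extra cost linear in n, and detected it at an extra cost of about log n bits. We show that the optimal extra cost is log n + Θ(log qk) bits for correction and, for k ≥ 2, log max(q,k) + O(1) bits for detection. The implied constants are absolute. The correcting codes come from a general colouring theorem, which also removes the log log n term from the best known redundancy of nonbinary single-edit codes.

## 1. Introduction

### 1.1 The problem

Let Σ = ℤ_q, with q ≥ 2, and let k ≥ 1. We exclude the zero-rate case (q,k) = (2,1). Logarithms are binary.

A *duplication* replaces uvw by uvvw, where |v| = k. We study the two channels of [1].

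- The channel **sub** applies any number of duplications and at most one substitution, at any time and position.
- The channel **nd** (noisy duplication) is the same, except that the substitution must lie in the copy that has just been inserted.

A code 𝒞 ⊆ Σⁿ is *correcting* if no word is an output of two different codewords. It is *detecting* if no output of a codeword can be obtained from a different codeword by duplications alone.

A word is *irreducible* if it has no factor vv with |v| = k. Let Irr(n) be the set of irreducible words of length n. Jain et al. [2] showed that the largest code correcting duplications alone has size

$$M_n=\sum_{i\ge0,\ n-ik\ge k}|\mathrm{Irr}(n-ik)|.$$

The *excess* of a code is log(Mₙ/|𝒞|). Write E_sub(n) and E_nd(n) for the least excess of a correcting code, and D_sub(n) and D_nd(n) for that of a detecting code.

### 1.2 Previous results

Tang, Yehezkeally, Schwartz and Farnoud [1] obtained:

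- D_nd(n) ≤ log(2(k+1)²);
- D_sub(n) ≤ log n + O(log qk), for prime powers q;
- correcting codes for sub of rate at least 1 − (2/k)log_q(q/(q−1)) − o(1), with excess linear in n.

They proved no lower bounds on the excess, and conjectured that the last two constructions are suboptimal. Tang and Farnoud [3] later removed the rate loss for the restricted channel nd, with excess O(k log n) for fixed q.

General substring-edit codes are also relevant. Once all duplications are undone, a substitution appears as the replacement of one bounded factor by another. Li et al. [4] correct one such replacement with redundancy log n + O(log log n). Ye and Ge [5] improved this to log n + (8+o(1)) log log n.

Ye and Ge also reach log n + O(1) when the replacement is guaranteed to change the length. That guarantee fails in our channel. Even for one insertion, deletion or substitution over a nonbinary alphabet, the best bounds surveyed in [5] contain a log log n term [6, 7].

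### 1.3 New results

**Theorem 1 (correction).** There is an absolute constant c such that the following hold.

(a) For all n ≥ k,
$$E_{\rm nd}(n)\le E_{\rm sub}(n)\le\log n+c\log(qk).$$
For fixed q and k, the codes can be encoded and decoded in polynomial time.

(b) For fixed q, k and all sufficiently large n,
$$E_{\rm sub}(n)\ge \log n+\log(qk^2)-8,\qquad E_{\rm nd}(n)\ge\log n-O_{q,k}(1).$$

Thus the largest correcting code has size Θ_{q,k}(Mₙ/n) in both channels.

**Theorem 2 (detection).** For k ≥ 2,
$$\log k-o(1)\le D_{\rm nd}(n)\le\log (6k),$$
$$\log\max(q,k)-o(1)\le D_{\rm sub}(n)\le\log(6\max(q,k)).$$
The upper bounds hold for all n ≥ k. The lower bounds hold as n → ∞ with q and k fixed.

Theorem 1(a) follows from a statement about arbitrary words. Fix integers s, K ≥ 1, an alphabet of size G ≥ 2, and an extra symbol #. The *profile* of a word z is the multiset of factors of length 2s+1 of the padded word #^{2s}z. *Edit distance* counts single-letter insertions, deletions and substitutions.

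Call y and z *neighbours* if both of the following hold:

- y = uaw and z = ua′w, where a and a′ have length at most K and edit distance at most s;
- either y = z, or y and z have different profiles.

**Theorem 3.** For n ≥ 1, the words of length at most n can be coloured with at most n(GK)^{c_s} colours so that distinct words with a common neighbour receive different colours. The constant c_s depends only on s.

Words of different lengths have different profiles. That special case, with a constant depending on G and K, is the result of Ye and Ge. What is new is that the same O(n) colours also handle equal-length replacements that change the profile, with polynomial dependence on G and K.

**Corollary 4.**

(a) For every q, there are q-ary codes correcting one insertion, deletion or substitution with redundancy log n + O(log q).

(b) Excess log n + O_{q,k}(1) suffices to correct any number of duplications together with one burst of substitutions within k consecutive positions. This includes one duplication whose copy is corrupted arbitrarily, a case raised in [3].

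**Borrowed ideas.** We locate the error with a Varshamov–Tenengolts checksum of block weights, following the "locatable edits" of [4]. Our block boundaries are local minima outside periodic stretches, as in locally consistent parsing and string synchronizing sets [9]. Hashing over two offset partitions appears in [8, 4, 5], linear hashing of factor counts in [10], and splitting positions modulo k in [3].

The log log n terms in [4] and in the general construction of [5] arise because the error is located only within a window that grows with n. We locate it within a bounded window of a compressed word that omits the periodic stretches.

## 2. The trace of a word

The *row* of position i is i mod k. Position i of x is *fresh* if i ≤ k or x_i ≠ x_{i−k}. The *trace* tr(x) lists the letters (i mod k, x_i) over the fresh positions, in order. Its alphabet has size qk. We use three elementary facts.

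**(T1)** Duplications preserve the trace. The inserted positions are not fresh, and later positions move by k and keep their status.

**(T2)** Successive trace letters belonging to the same row have different values.

**(T3)** In x ∈ Irr(n), successive fresh positions differ by at most k, and the last one exceeds n−k. Hence the rows in the trace determine the fresh positions, either forwards from position 1 or backwards from n. In particular, tr is injective on Irr(n).

**Lemma 5.** Let x and x′ be arbitrary words of equal length that differ only at position i. Then
$$\mathrm{tr}(x)=u\alpha v\beta w,\qquad \mathrm{tr}(x')=u\alpha' v\beta' w,$$
where |v| ≤ k−1 and each of α, α′, β, β′ has length at most one. If the traces are distinct and have equal length, one of the following holds.

- *Value change.* Position i is fresh in both words, and the traces differ only in the value of one letter.
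- *Shift.* In some order, the traces are uγvw and uvγw, with u and v nonempty. If the letter γ has row j, the rows of v form a subsequence of j+1, …, j+k−1.

In all cases, the traces are neighbours for s = 2 and K = k+1.

*Proof.* Only positions i and i+k can contribute differently to the two traces. Let α, α′ and β, β′ be their contributions, and let v come from the positions between them.

Suppose the traces are distinct and have equal length. Position i is fresh in at least one word. If it is fresh in both, then |β| = |β′|, so β = β′ and we have a value change.

Otherwise, say it is fresh only in x. Then i > k, so u is nonempty. Equality of lengths forces β to be empty and β′ to be nonempty. Hence x_{i+k} = x_i and β′ = α, which is a shift.

It remains to compare profiles. A length change or a value change alters the multiset of letters, and hence the profile.

For a shift, let a be the last letter of u, let b and c be the first and last letters of v, and let d be the first letter of w. Passing from uγvw to uvγw replaces the adjacent pairs
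$$a\gamma,\ \gamma b,\ cd\qquad\text{by}\qquad ab,\ c\gamma,\ \gamma d.$$
Pairs involving d are omitted if w is empty.

We have b ≠ γ because their rows differ, and a ≠ γ by (T2). Also a ≠ c. Indeed, the letters of γv have distinct rows, so if a and c share a row, they are successive in it. Thus the number of occurrences of aγ decreases, and the profile changes. ∎

## 3. Proof of Theorem 3

In this section, "polynomial" means at most (GK)^{O_s(1)}, independently of n.

### 3.1 Breaks and markers

Put z_t = # for t outside [1,|z|]. The *key* at a position t ∈ [1,|z|] is
$$\kappa_t=z_{t-2s}\cdots z_t.$$
The profile is the multiset of keys. Identify the possible keys with distinct integers in [1,N], where N = (G+1)^{2s+1}.

A position is a *break* if its key has no period in {1,…,s}. A break is a *marker* if its key is smaller than the key of every other break within distance s. Whether t is a marker depends only on z_{t−3s}, …, z_{t+s}.

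**Lemma 6.**

(a) Distinct markers are more than s apart.

(b) Start at any break and repeatedly move to a break within distance s that has a smaller key. This process ends at a marker after fewer than N moves.

(c) A word is determined by its length, its set of breaks, and its letters at the breaks.

*Proof.* Part (a) is immediate.

If κ_t = κ_{t−d} with 1 ≤ d ≤ s, then κ_t has period d. So breaks within distance s have different keys, and a move is available from every break that is not a marker. This proves (b).

For (c), suppose z and z′ have the same data and first differ at t. Then t is not a break, so their keys at t have periods d and d′, both at most s. Therefore
$$z_t=z_{t-d}=z'_{t-d}=z'_{t-d-d'}=z_{t-d-d'}=z_{t-d'}=z'_{t-d'}=z'_t,$$
a contradiction. ∎

### 3.2 The checksum

Set
$$h=s(2s+1),\qquad X=hN^h+1,\qquad P=X^h,\qquad f(\kappa)=\sum_{r=1}^h\kappa^rX^{r-1}.$$

For a multiset of at most h keys, the sum of f lies in [0,P). Its base-X digits are the first h power sums of the keys. By Newton's identities, this sum distinguishes multisets of the same size.

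One letter edit removes at most 2s+1 keys and adds at most 2s+1. After cancelling common keys, it follows that distinct neighbours y, z of equal length satisfy
$$\sum_t f(\kappa_t(y))\not\equiv\sum_t f(\kappa_t(z))\pmod P.\tag{1}$$

Let R = K+5s and C = 2(R+1)P. Cut z after every marker to form *blocks*, the last of which may be empty. The *residue* of a block is the sum of f(κ_t) over its positions, reduced modulo P to lie in [0,P). Its *weight* is C times its length, plus its residue.

For a marker m, let U_z(m) be the total weight of the blocks ending at markers up to and including m. Define

- B(z), the number of markers;
- W(z), the total weight of all blocks;
- S(z), the sum of U_z(m) over all markers m.

For an integer p, let ρ_y(p) be the number of markers of y greater than p−s. Let A_y(p) be Cp plus the residues of the blocks of y that end at markers at most p−s.

**Lemma 7.** Let y = uaw and z = ua′w be neighbours, decomposed as in the definition. Put p = |u|, δ = |z|−|y|, ΔB = B(z)−B(y) and ΔW = W(z)−W(y).

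(a) |δ| ≤ s, |ΔB| ≤ R and |ΔW−Cδ| < C/2. Moreover, ΔW ≠ 0 unless z = y.

(b) |S(z) − S(y) − ΔB·A_y(p) − ΔW·ρ_y(p)| ≤ 5CR².

(c) If ΔB = 0, then for every i the i-th markers of y and z differ by at most R.

*Proof.* The markers at most p−s are the same in both words. Call them *left* markers. The markers m > p+K+3s of y correspond exactly to the markers m+δ > p+K+3s+δ of z. Call these *right* markers.

All remaining markers, the *middle* ones, lie in (p−s, p+K+4s], an interval of R integers. This gives |ΔB| ≤ R. Together with |δ| ≤ s, it also gives (c).

Blocks ending at left markers, and blocks following right markers, have the same weights in both words. Each word has at most R+1 other blocks. Hence
$$|\Delta W-C\delta|<(R+1)P=C/2.$$
If δ ≠ 0, this implies ΔW ≠ 0. If δ = 0 and z ≠ y, then ΔW is nonzero modulo P by (1). This proves (a).

For (b), left markers contribute equally to S(y) and S(z). Each right marker contributes exactly ΔW to the difference, because the total weight after it is unchanged.

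A middle marker m of either word satisfies
$$|U(m)-A_y(p)|\le CR+PR\le2CR.$$
So the middle markers contribute ΔB·A_y(p), with error at most 4CR². Finally, replacing the number of right markers by ρ_y(p) introduces an error of at most R|ΔW| ≤ CR². ∎

### 3.3 A local hash

**Lemma 8.** Given a finite alphabet Ω and integers T, σ ≥ 1, there is a map ψ on Ω* with (2|Ω|T)^{O_σ(1)} values and the following property. It separates any two distinct words that have edit distance at most σ and have the forms αvβ and αv′β with |v|, |v′| ≤ T.

*Proof.* Join distinct words of length at most 2T when their edit distance is at most σ. This graph has maximum degree (2|Ω|T)^{O_σ(1)}. Colour it greedily with the elements of a cyclic group whose order is the maximum degree plus one.

Cut a word into pieces in two ways: after positions 2T, 4T, …, and after positions T, 3T, …. Let ψ record the sum of the colours of the pieces for each cutting, and the length modulo σ+1.

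Take two words as in the statement. If their lengths agree modulo σ+1, the lengths are equal. The words then differ only within an interval of at most T positions. In one of the cuttings, this interval lies inside a single piece.

Removing a common prefix or suffix preserves edit distance. So the two versions of that piece are adjacent in the graph, and the sums differ. ∎

### 3.4 The colouring

Set
$$Q=13R^3,\qquad J=11CR^2,\qquad \sigma=2s(2s+2),$$
$$T=1+(2sN+1)(2J+2sN+R).$$

Let t₁ < t₂ < ⋯ be the breaks of z. Put t₀ = 0 and g_i = t_i−t_{i−1}. The *skeleton* π(z) is the word whose i-th entry is
$$\bigl(\kappa_{t_i},\ \min(g_i,s+1),\ g_i\bmod Q\bigr).$$
Its alphabet has polynomial size. Let ψ be given by Lemma 8 for this alphabet and these T and σ. Colour z by
$$\Bigl(B(z)\bmod(2R+1),\ \ W(z)\bmod(2s+1)C,\ \ S(z)\bmod 14CR^2n,\ \ \psi(\pi(z))\Bigr).$$
The number of colours is n times a polynomial.

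Suppose z and z′ have length at most n, the same colour, and a common neighbour y. Let their replacements in y begin after positions p and p′ respectively, with p ≤ p′. We show that z = z′.

**Step 1: the two replacements have the same parameters.** By Lemma 7(a) and the first two components of the colour, they have the same ΔB and the same ΔW. They also have the same δ, the integer nearest to ΔW/C. Thus z and z′ have equal lengths and equally many markers.

If ΔW = 0, then z = y = z′. Assume from now on that ΔW ≠ 0.

**Step 2: the checksums are equal as integers.** Let d = p′−p ≤ n. Let j be the number of markers of y in (p−s, p′−s], and put A = A_y(p′)−A_y(p). Then
$$j\le d,\qquad j\le\frac d{s+1}+1,\qquad Cd\le A\le 2Cd.$$

Lemma 7(b) gives
$$\bigl|S(z')-S(z)-(\Delta B\cdot A-\Delta W\cdot j)\bigr|\le10CR^2.$$
Hence |S(z′)−S(z)| ≤ 2CRn + CRn + 10CR² < 14CR²n. The third component of the colour forces S(z) = S(z′). Therefore
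$$|\Delta B\cdot A-\Delta W\cdot j|\le10CR^2.\tag{2}$$

**Step 3: localization.** We claim:

(∗) j ≤ J, and for every i the i-th markers of z and z′ differ by at most 12R³.

If ΔB = 0, then (2) gives j ≤ 10CR². By Lemma 7(c), corresponding markers differ by at most 2R.

If ΔB ≠ 0, then (2) gives
$$10CR^2\ge Cd-\Bigl(s+\tfrac12\Bigr)C\Bigl(\frac d{s+1}+1\Bigr)=\frac{Cd}{2s+2}-\Bigl(s+\tfrac12\Bigr)C.$$
Since 2s+2 ≤ R, we obtain j ≤ d ≤ 11R³ ≤ J. The words z and z′ agree outside (p, p′+K]. So their markers agree outside (p−s, p′+K+3s], an interval of length at most 12R³. As they have equally many markers, (∗) follows.

**Step 4: the skeletons are equal.** One letter edit affects at most 2s+1 consecutive keys, together with the gap preceding the next break. It therefore changes the skeleton by edit distance at most 2s+2. Since z and z′ are within 2s edits, their skeletons are within σ edits.

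The words z and z′ agree outside (p, p′+K]. So the skeletons share all entries from breaks at most p. They also share all entries from breaks greater than p′+K+2s, except possibly the first. We bound the number of remaining entries.

The word z′ has exactly j markers in (p−s, p′−s]. In that interval, z has at most R middle markers and at most j+1 right markers. So each word has at most 2J markers there.

By Lemma 6(b), every break in (p, p′+K+2s] is within distance sN of a marker. That marker lies in (p−sN, p′+K+2s+sN], which contains at most 2J+2sN+R markers. Thus at most T entries remain in each skeleton. Lemma 8 now gives π(z) = π(z′).

**Step 5: the words are equal.** Let t_i and t′_i be the breaks of z and z′. Equality of the skeletons gives t_i ≡ t′_i (mod Q).

The skeleton records the keys of the breaks. It also determines which pairs of breaks are within distance s, and their exact distances. So it determines which breaks are markers, and any sequence of moves in Lemma 6(b) can be copied from z to z′.

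Consequently, for each i there is an index ℓ such that t_ℓ and t′_ℓ are markers of the same rank and
$$t_i-t_\ell=t'_i-t'_\ell.$$
By (∗), |t_i−t′_i| ≤ 12R³ < Q. Hence t_i = t′_i. The keys at these positions agree, so z = z′ by Lemma 6(c). This proves Theorem 3. ∎

## 4. Correcting codes

Let ∂x = (x_{k+1}−x₁, …, xₙ−x_{n−k}). A word is determined by its first k symbols and ∂x. It is irreducible exactly when ∂x avoids 0ᵏ.

Appending k symbols, the first of them nonzero, preserves avoidance of 0ᵏ. There are (q−1)q^{k−1} ≥ 2 ways to do so. As in [1], this gives
$$M_{n-k}\le M_n/2,\qquad |\mathrm{Irr}(n)|\ge M_n/2.\tag{3}$$

**Proof of Theorem 1(a).** Apply Theorem 3 with s = 2, G = qk and K = k+1. Give x ∈ Irr(n) the colour of tr(x), and let 𝒞 be a largest colour class. By (3), its excess is at most log n + c log(qk) for an absolute constant c.

By (T1) and Lemma 5, the trace of any output of x is a neighbour of tr(x). Two codewords with a common output therefore have equal traces. By (T3), they are equal. Every output of nd is an output of sub, so the code works for both channels.

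Now fix q and k. The decoder computes the received trace, lists its O(n) neighbours, and selects the unique one of length at most n with the prescribed colour.

For encoding, note that the table in Lemma 8 has constant size. So irreducibility and the colour can be computed in one left-to-right pass over x, using O(log n) bits of memory. This computation has polynomially many states. Dynamic programming therefore counts, in polynomial time, the irreducible completions of any prefix in each colour. These counts identify a largest class and allow its words to be ranked and unranked by enumerative coding [11]. ∎

**Proof of Corollary 4.** For (a), take s = K = 1 and G = q. Every single edit changes the multiset of letters, and hence the profile. Take a largest colour class in Σⁿ.

For (b), define the *state* before a position to be the vector of the most recent values in the k rows, with a blank for rows not yet visited. Extend each trace letter by the state before it. The extended trace and the trace determine each other.

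Suppose x and x′ differ only within [i,i+k). Their extended traces can differ only in the factors Y and Y′ contributed by the positions in [i,i+2k). We show that if Y and Y′ have the same multiset of letters, then Y = Y′. The extended traces are then neighbours for s = K = 2k, and the preceding proof applies.

Each row has at most two positions in this window. If a row contributes two letters to Y, it contributes two to Y′, from the same positions. Its second value is unaltered, so equality of the multisets shows that its first value is unaltered too.

Suppose Y ≠ Y′. Let e in Y and e′ in Y′ be the letters at the first disagreement. They record the same state. The letter e must occur later in Y′, so the state returns to this value after e′. Hence e′ is the first of two letters of its row in Y′. Symmetrically, e is the first of two letters of its row in Y.

If these rows coincide, then e = e′ by the previous observation. If they differ, their first letters occur in opposite orders in Y and Y′, although they come from the same positions. Both cases are contradictions. ∎

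## 5. Detecting codes

We prove the upper bounds in Theorem 2. Regard symbols as integers in [0,q), and let t range over the fresh positions of x ∈ Irr(n). For nd, colour x by
$$\Bigl(|\mathrm{tr}(x)|\bmod3,\ \ \sum_t\lfloor t/k\rfloor\bmod k\Bigr).$$
For sub, colour it by
$$\Bigl(|\mathrm{tr}(x)|\bmod3,\ \ \sum_t(\lfloor t/k\rfloor+x_t)\bmod\max(q,k)\Bigr).$$
By (3), it suffices to show that each colour class is a detecting code.

Suppose an output of x can be obtained by duplications from a different word x′ ∈ Irr(n). By (T1) and (T3), their traces are distinct and are related as in Lemma 5. There are three cases.

*Different lengths.* The lengths differ by one or two, so the first component separates the words.

*Value change.* This cannot occur in nd, because positions in a newly inserted copy are not fresh. In sub, the fresh positions of x and x′ coincide by (T3). The sum changes by a nonzero amount of absolute value less than q.

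*Shift.* By symmetry, take tr(x) = uγvw and tr(x′) = uvγw. By (T3), the letters of u and w occupy the same positions in both words. Let t₀ be the last position of u. Let t and t′ be the positions of γ in x and x′.

There are integers 1 ≤ r₁ < ⋯ < r_m ≤ k−1 such that v occupies the positions t+r_i in x and t′−k+r_i in x′. Irreducibility gives
$$t-k\le t_0<t,\qquad t_0<t'-k+r_1\le t_0+k.$$
Thus t−k < t′ < t+2k. Since t′ ≡ t (mod k), either t′ = t or t′ = t+k.

The sum of the floors changes by −m in the first case and by +1 in the second. The sum of the values is unchanged. As 1 ≤ m ≤ k−1, both colourings separate x and x′. ∎

## 6. Converse bounds

### 6.1 Preliminaries

We use the following standard facts [1, 2].

- A duplication inserts 0ᵏ into ∂x, and every insertion point is possible.
- Deleting factors 0ᵏ from ∂x until none remains gives a unique irreducible word, the *root* of x.
- Two words have a common descendant under duplications exactly when their roots agree.
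- Adding a ≠ 0 at position t of ∂x and −a at position t+k is one substitution in x. It is allowed in nd if t lies in the block 0ᵏ just inserted.

In particular, distinct codewords of a correcting or detecting code have distinct roots.

Codewords need not be irreducible, and an existing duplication can obstruct a substitution that is available in the root. We account for this as follows. If a codeword x has root r, then ∂x arises from ∂r by inserting (n−|r|)/k blocks 0ᵏ. Fix such a choice of insertions. An occurrence of a factor in ∂r is *intact* if no block is inserted inside it. Operations on an intact occurrence can be carried out in x.

By (3), at most 2^{−n^{1/4}}Mₙ = o(Mₙ/n) codewords need more than n^{1/4} insertions. We discard them throughout this section.

Let L_m be the set of words in Σᵐ that avoid 0ᵏ.

### 6.2 Proof of Theorem 1(b)

Let λ be the positive solution of
$$(q-1)\sum_{g=1}^k\lambda^{-g}=1.$$
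Evaluating the left side at 3/2 and at q shows that 3/2 < λ < q.

A *phrase* is a word 0^{g−1}a with 1 ≤ g ≤ k and a ≠ 0. Give it probability λ^{−g}. The mean phrase length μ satisfies
$$\mu\le\sum_{r\ge0}\lambda^{-r}<3.$$
Each word in L_m is uniquely a concatenation of phrases followed by fewer than k zeros. By the renewal theorem, |L_m| is asymptotic to a positive constant times λᵐ. Hence M_{n±2k} ∼ λ^{±2k}Mₙ.

**Lemma 9.** Let 𝒢 be a finite nonempty set of concatenations of phrases, and put θ = Σ_{ω∈𝒢} λ^{−|ω|}. All but an exponentially small fraction of L_m have at least θm/3 occurrences of members of 𝒢 that start at phrase boundaries.

*Proof.* Concatenate independent random phrases, and choose ν with 1/3 < ν < 1/μ. The expected number of occurrences starting at each phrase is θ. These counts are bounded and have a bounded range of dependence, so they split into boundedly many independent families.

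By Hoeffding's inequality, except with exponentially small probability, at least θm/3 occurrences start within the first ⌈νm⌉ phrases, and all of them end within the first m symbols.

Every word in L_m is the length-m prefix with probability at least λ^{−m−1}, since appending 1 completes a phrase. As |L_m| = Θ(λᵐ), the exceptional words form an exponentially small fraction. ∎

**The channel sub.** For k ≥ 2, let 𝒢 consist of the words
$$0^i\,a\,0^{k-1-i}\,v\,0^{i-\ell}\,(-a)\,0^{k-1-i+\ell}\,b.$$
Here 1 ≤ ℓ ≤ i ≤ k−1, the symbols a and b are nonzero, and v ∈ Σ^ℓ begins and ends with nonzero symbols.

These words avoid 0ᵏ and have length 2k+ℓ+1. At most one of them starts at any given position. Indeed, the first nonzero symbol determines i, and the last nonzero symbol before the displayed −a determines ℓ.

There are at least q^{ℓ+1}/8 choices of (v,b). Since λ < q,
$$\theta\ge\binom k2\frac{q-1}{8}\lambda^{-2k}\ge\frac{qk^2}{64}\lambda^{-2k}.\tag{4}$$

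The displayed a and −a are k apart. One substitution turns the word into 0ᵏv0ᵏb, which reduces to vb. The derivative of the new root first differs from the old one at the start of the occurrence. So different occurrences give different roots, each shorter by 2k.

For k = 1 we have q ≥ 3 and λ = q−1. Use instead the words a(−a)b with a, b nonzero and b ≠ a. The same conclusions hold, and θ = (q−2)λ^{−2} satisfies the final bound in (4).

Each inserted block spoils only O_k(1) occurrences. By Lemma 9, all but o(Mₙ/n) codewords therefore have outputs with at least (1−o(1))θn/3 distinct roots. All these roots are counted by M_{n−2k}.

In a correcting code, these sets of roots are disjoint, since outputs with the same root have a common descendant. Thus
$$|\mathcal C|\le(1+o(1))\frac{3M_{n-2k}}{\theta n}+o(M_n/n)\le(192+o(1))\frac{M_n}{qk^2n}.$$
Since 192 < 2⁸, the bound on E_sub(n) follows.

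**The channel nd.** Take 𝒢 = {1}. Immediately before an occurrence, two duplications and a substitution in the last copy can insert
$$0^{k-1}(-1)\,0^{k-1}\,1.$$
The first inserted symbol differs from 1, because (q,k) ≠ (2,1). So different occurrences give different roots, each longer by 2k. The same packing argument gives |𝒞| = O_{q,k}(M_{n+2k}/n) = O_{q,k}(Mₙ/n). ∎

### 6.3 The lower bounds in Theorem 2

Let k ≥ 2. For 0 ≤ i < k, put
$$\omega_i=1^i\,0^{k-1-i}\,1\,0^i\,1^{k-1-i}.$$
Given i < i′, insert 0ᵏ after the first i symbols of ω_{i′}. Then add 1 at position k and subtract 1 at position 2k. This is a noisy duplication, and its result is
$$1^i\,0^{k-1-i}\,1\,0^i\,1^{i'-i}\,0^k\,1^{k-1-i'},$$
which reduces to ω_i.

Define
$$\mathcal F_{\rm nd}=\{1\,\omega_i\,1:0\le i<k\},\qquad \mathcal F_{\rm sub}=\{1\,a\,1^{k-1}(-a)\,1:a\in\Sigma\}.$$
Let ℱ be the family for the channel under consideration. Its members have a common length L, avoid 0ᵏ, and begin and end with 1. Of any two members, one can be turned into the other by the channel, up to deletion of 0ᵏ.

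Cut the derivative of each root into consecutive segments of length L, ignoring any remainder. Call a segment *special* if it belongs to ℱ.

Replacing any segment by a member of ℱ preserves avoidance of 0ᵏ. So in a uniformly random word of L_m, each segment is special with probability at least q^{−L}, even when conditioned on all other symbols. The number of special segments therefore dominates a binomial variable with parameters ⌊m/L⌋ and q^{−L}. Hence all but o(Mₙ) of the roots under consideration have at least √n special segments.

Group together roots that differ only in which members of ℱ fill their special segments. A class with e special segments is a copy of ℱᵉ. It has e|ℱ|^{e−1} *lines*, where a line consists of the |ℱ| roots obtained by varying one special segment.

Let each codeword claim the lines through its root that correspond to its intact special segments. It claims at least e − n^{1/4} lines. In a detecting code, no line is claimed twice. Otherwise one claimant would have an output with the other's root, and hence an output obtainable from the other by duplications alone.

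For e ≥ √n, the number of codewords whose roots lie in the class is therefore at most
$$\frac{e\,|\mathcal F|^{e-1}}{e-n^{1/4}}=(1+o(1))\frac{|\mathcal F|^e}{|\mathcal F|}.$$
Summing over classes gives |𝒞| ≤ (1+o(1))Mₙ/|ℱ|.

The two families have sizes k and q, and every detecting code for sub is also detecting for nd. This completes the proof of Theorem 2. ∎

## 7. What remains open

The constant c in Theorem 1 is large and has not been optimized, so the construction is of asymptotic interest. We do not know whether E_sub(n) = log(qk²n) + O(1) with an absolute constant.

Theorem 3 does not cover every substring edit. For example, moving an isolated 1 inside a long run of zeros preserves the profile. The optimal excess for several independent substitutions is also not determined here.
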